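\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pay}[2]{\langle #1\rangle_{#2}}
\newcommand{\axiom}[2]{\medskip\noindent\textsc{#1} (#2)}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\newcommand{\proofof}[1]{\bigskip\noindent\textit{\textbf{Proof of #1}}\nopagebreak}

\newtheorem{myth}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\title{\textbf{A short proof of the Choquet\\ discounted expected utility theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bastianello and Faro showed that Comonotonic Stationarity, together with continuity, monotonicity and time separability, characterizes Choquet discounted expected utility in a setting without lotteries. We give a short, self-contained proof of their theorem. Once payments may be dated before time zero, placing a payment in front of a stream turns the indifference classes of deterministic streams into an ordered group, which must be the real line. Delay is an automorphism of this group, so it is multiplication by a discount factor. The same operation, applied to random payments, yields the Choquet integral. No additive representation theorem is used, and the outcome space need not be separable.
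\end{abstract}

\section{Introduction}\label{sec:intro}

The consequences of an investment or of a policy are usually both \textit{delayed} and \textit{uncertain}. The standard way to value a random stream of outcomes $h=(h_0,h_1,\dots)$ is to discount its utilities and then average over the states of the world:
\begin{equation}\label{eq:DEU}
V(h)=\E_P\left[\sum_{t=0}^{\infty}\beta^t u(h_t)\right].
\end{equation}
A decision maker (DM) who is not neutral to ambiguity may instead follow Schmeidler \cite{Sch89} and take the average with respect to a capacity $v$:
\begin{equation}\label{eq:CEU}
V(h)=\int \sum_{t=0}^{\infty}\beta^t u(h_t)\,dv.
\end{equation}

Bastianello and Faro \cite{BF} characterized both criteria by extending the stationarity postulate of Koopmans \cite{Koop60}, \cite{Koop72}. Their axioms say that a ranking survives when the two streams are postponed and a common random payment fills the vacant date. If every payment is allowed, one obtains (\ref{eq:DEU}). If the payment must be comonotonic with those that follow it, one obtains (\ref{eq:CEU}). The second result is their main theorem, stated below as Theorem \ref{th:CEU}.

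Their proof, the only one we know of, draws on three sources.\footnote{All comparisons, and all numbers of their results, refer to the March 2020 version of \cite{BF}.} Deterministic streams are handled by checking the hypotheses of the version of Koopmans' theorem due to Bleichrodt, Rohde and Wakker \cite{BRW}. Behind that theorem stands the theory of additive representations of Debreu \cite{Debreu} and Gorman \cite{Gorman}. Six lemmas of Kochov \cite{Kochov} are then used to build a translation invariant functional on random utilities. Finally, this functional is shown to be comonotonic additive and is identified through Schmeidler's \cite{Sch86} integral representation.

The proof given here invokes none of these results. Its main idea is to \textit{add} indifference classes of streams before any utility is available. Fix a reference outcome $o$, to be read as ``nothing''. To add two classes $a$ and $b$, represent $a$ by a single payment $x$ at an early date, represent $b$ by a stream $d$ that starts later, and give the DM both.
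\begin{center}
\begin{tabular}{lccccc}
 & $t-1$ & $t$ & $t+1$ & $t+2$ & $\dots$\\[2pt]
$a$ & $o$ & $x$ & $o$ & $o$ & $\dots$\\
$b$ & $o$ & $o$ & $d_{t+1}$ & $d_{t+2}$ & $\dots$\\
$a+b$ & $o$ & $x$ & $d_{t+1}$ & $d_{t+2}$ & $\dots$
\end{tabular}
\end{center}
If time begins at $0$, there may be no date early enough. We therefore allow \textit{negative dates}, to which stationarity extends the preference in exactly one way. The sum is then always defined. Time separability makes it associative and continuity supplies inverses. The result is a connected ordered group, and such a group is $(\R,+)$ by a classical argument of H\"older \cite{Holder}, which takes two paragraphs and is included. Exponential discounting follows because delay is an increasing automorphism of $(\R,+)$.

Under uncertainty the same operation gives the identity $I(\varphi+\psi)=I(\varphi+I(\psi))$ for the certainty equivalent $I$ of comonotonic random utilities. Applied twice, this identity is comonotonic additivity, so translation invariance needs no separate proof. A Riemann sum then identifies $I$ as a Choquet integral.

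Several ingredients have precedents. Reducing additive measurement to H\"older's theorem is a standard method, see Krantz, Luce, Suppes and Tversky \cite{KLST}. Matsushita \cite{Mats} obtains a weighted additive model for temporal sequences by converting an axiomatically given concatenation into an associative one. The use of a contraction to pass from a local group to a global one appears in van den Dries and Goldbring \cite{DG}. Rescaling random utilities by delay is Kochov's \cite{Kochov} idea. Inserting a comonotonic payment to obtain additivity is the idea of Bastianello and Faro, and the last step is a case of Schmeidler's \cite{Sch86} theorem, proved again here in a few lines. In continuous time, Bastianello and Vergopoulos \cite{BV} characterize the analogue of (\ref{eq:DEU}) under different axioms, by way of the Anscombe--Aumann theorem. Our contribution is the direct construction of the group from the axioms, and the shorter proof that results from it.

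Section \ref{sec:framework} fixes the setting. Section \ref{sec:DU} treats deterministic streams. Sections \ref{sec:DEU} and \ref{sec:CEU} state the characterizations of (\ref{eq:DEU}) and (\ref{eq:CEU}), and Section \ref{sec:conclusion} concludes. The Appendix contains the proofs.

\section{Framework and Mathematical Preliminaries}\label{sec:framework}

The setting is that of \cite{Kochov} and \cite{BF}, except that separability of the outcome space is not required. \textit{Outcomes} form a connected, first-countable topological space $X$. A convergent sequence together with its limit is compact. Hence a subset of $X$ is closed, and a map on $X$ is continuous, as soon as this is true relative to every compact subset of $X$.

Dates are $t\in\N=\{0,1,\dots\}$. On the set $\Omega$ of \textit{states} we are given algebras $\{\emptyset,\Omega\}=\F_0\subseteq\F_1\subseteq\cdots$, with union $\F$. An \textit{act} is a sequence $h=(h_t)_{t\in\N}$ of $\F_t$-measurable maps $h_t:\Omega\to X$ that is \textit{bounded} and \textit{finite}. This means that one compact subset of $X$ contains the values of all the $h_t$, and that all the $h_t$ are measurable with respect to one finite subalgebra of $\F$. The set of acts is $\hh$. The \textit{deterministic} acts, those that do not depend on the state, form the subset $\D$. We write $h(\omega)=(h_t(\omega))_t\in\D$, $(x,h)=(x,h_0,h_1,\dots)$ and $\bar x=(x,x,\dots)$.

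A \textit{preference relation} $\succsim$ is complete, transitive and non-trivial, that is, its strict part $\succ$ is not empty. Outcomes are ranked by $x\succsim y\Leftrightarrow\bar x\succsim\bar y$. Two maps on $\Omega$, with values in $X$ or in $\R$, are \textit{comonotonic} if they never rank two states in strictly opposite ways.

Let $B$ be the space of $\F$-measurable real functions with finitely many values. A \textit{capacity} is a monotone function $v:\F\to[0,1]$ with $v(\emptyset)=0$ and $v(\Omega)=1$. It is \textit{convex} if $v(A\cup A')+v(A\cap A')\geq v(A)+v(A')$ for all $A,A'\in\F$. A \textit{probability} is a finitely additive capacity. The \textit{Choquet integral} of $\varphi\in B$ is
$$
\int\varphi\,dv=\int_0^{\infty}v(\varphi\geq r)\,dr+\int_{-\infty}^0\big(v(\varphi\geq r)-1\big)\,dr .
$$
It is monotone and positively homogeneous. Suppose that $\varphi$ takes the values $\varphi_1\geq\dots\geq\varphi_m$ on the cells of a finite measurable partition, and let $A_i$ be the union of the first $i$ cells. Then the integral equals $\sum_i\varphi_i\,(v(A_i)-v(A_{i-1}))$. Two comonotonic functions admit a common such list of cells, so the integral is additive on comonotonic pairs.

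We need one fact about groups. They are written additively, but are not assumed to be commutative.

\begin{lemma}[H\"older]\label{lem:holder}
Let $G\neq\{0\}$ be a totally ordered group, so that $a+b$ is strictly increasing in each argument. If $G$ is connected in the order topology, there is an increasing isomorphism $U$ of $G$ onto $(\R,+)$. Every strictly increasing homomorphism $G\to\R$ is a positive multiple of $U$.
\end{lemma}

\section{The deterministic setting: Discounted Utility}\label{sec:DU}

Three axioms on a preference relation over $\D$ are enough for discounted utility.

\axiom{Deterministic Continuity}{DC} If $K\subseteq X$ is compact and $e\in\D$, then $\{d\in K^{\infty}\mid d\succsim e\}$ and $\{d\in K^{\infty}\mid e\succsim d\}$ are closed in the product space $K^{\infty}$.

\axiom{Time Separability}{TS} Given $x,y,x',y'\in X$, whether $(x,y,d)\succsim(x',y',d)$ holds does not depend on $d\in\D$.

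\axiom{K-Stationarity}{KS} $d\succsim e\Leftrightarrow(x,d)\succsim(x,e)$ whenever $x\in X$ and $d,e\in\D$.

\begin{prop}\label{prop:DU}
Axioms (DC), (TS) and (KS) hold for a preference relation over $\D$ if and only if it is represented by
$$
U(d)=\sum_{t=0}^{\infty}\beta^t u(d_t)
$$
with $u:X\to\R$ continuous and $\beta\in(0,1)$. The preference determines $\beta$, and it determines $u$ up to a positive affine transformation.
\end{prop}

This is Koopmans' theorem. The sensitivity and monotonicity postulates that appear in Proposition 1 of \cite{BF} are not assumed here, and they can be read off the formula afterwards.

\section{Uncertainty and Discounted Expected Utility}\label{sec:DEU}

From now on $\succsim$ is a preference relation over $\hh$. Axiom (TS) is kept as it stands, and Kochov's other two basic axioms are added.

\axiom{Continuity}{C} If $K\subseteq X$ is compact and $h\in\hh$, then $\{d\in K^{\infty}\mid d\succsim h\}$ and $\{d\in K^{\infty}\mid h\succsim d\}$ are closed in the product space $K^{\infty}$.

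\axiom{Monotonicity}{M} $f\succsim g$ whenever $f(\omega)\succsim g(\omega)$ in every state $\omega$.

\medskip
The stationarity axioms of Bastianello and Faro all concern the following equivalence, in which $t\in\N$ and $f,g,h\in\hh$:
\begin{multline}\label{eq:stat}
(h_0,\dots,h_{t-1},f_t,f_{t+1},\dots)\succsim(h_0,\dots,h_{t-1},g_t,g_{t+1},\dots)\\
\Leftrightarrow\ (h_0,\dots,h_t,f_t,f_{t+1},\dots)\succsim(h_0,\dots,h_t,g_t,g_{t+1},\dots).
\end{multline}

\axiom{Strong Stationarity}{SS} Equivalence (\ref{eq:stat}) always holds.

\begin{myth}[Bastianello and Faro]\label{th:EU}
Axioms (C), (M), (TS) and (SS) hold if and only if $\succsim$ is represented by (\ref{eq:DEU}) for some probability $P$ on $\F$, some continuous $u:X\to\R$ and some $\beta\in(0,1)$. The preference determines $P$ and $\beta$, and it determines $u$ up to a positive affine transformation.
\end{myth}

We deduce this from the theorem of the next section.

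\section{Comonotonic Stationarity and Choquet Discounted Expected Utility}\label{sec:CEU}

The inserted payment $h_t$ may hedge one of the two continuations and not the other, and a DM who cares about ambiguity may then violate (\ref{eq:stat}). The next axiom applies only when no such hedge is possible.

\axiom{Comonotonic Stationarity}{CS} Equivalence (\ref{eq:stat}) holds whenever $h_0,\dots,h_{t-1}$ are constant and $h_t$ is comonotonic with every $f_i$ and every $g_i$, $i\geq t$.

\begin{myth}[Bastianello and Faro]\label{th:CEU}
Axioms (C), (M), (TS) and (CS) hold if and only if $\succsim$ is represented by (\ref{eq:CEU}) for some capacity $v$ on $\F$, some continuous $u:X\to\R$ and some $\beta\in(0,1)$. The preference determines $v$ and $\beta$, and it determines $u$ up to a positive affine transformation.
\end{myth}

\subsection{Uncertainty Aversion}

The same argument covers Theorems 3 and 4 of \cite{BF}, which describe a DM who values hedging. The first axiom below is theirs and the second is Kochov's.

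\axiom{Pessimistic Stationarity}{PS} Axiom (CS) holds, and the forward implication in (\ref{eq:stat}) holds whenever $h_0,\dots,h_{t-1}$ are constant and $h_t$ is comonotonic with every $g_i$, $i\geq t$.

\axiom{Intertemporal Hedging}{IH} Given $t\in\N$, $d\in\D$ and $g,h\in\hh$, write $d[\xi,\eta]$ for $d$ with its payments at $t$ and $t+1$ replaced by $\xi$ and $\eta$. If $d[g_t,g_t]\sim d[h_t,h_t]$, then $d[g_t,h_t]\succsim d[h_t,h_t]$.

\begin{myth}[Bastianello and Faro]\label{th:convex}
For a preference relation as in Theorem \ref{th:CEU}, each of (PS) and (IH) is equivalent to convexity of $v$.
\end{myth}

\section{Conclusions}\label{sec:conclusion}

One operation, placing a payment in front of a stream, accounts for the whole representation. On deterministic streams it is a group law, which gives the utility scale and the discount factor. On random payments it adds random utilities, and the stationarity axiom in force decides how the certainty equivalent responds. It is additive under (SS), comonotonic additive under (CS), and in addition superadditive under (PS).

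\appendix
\section{Appendix}

\proofof{Lemma \ref{lem:holder}}

\begin{proof}
By connectedness, nonempty bounded sets have suprema and infima, and there is no least positive element. Fix $e>0$. The set $\{ne\mid n\in\Z\}$ is unbounded in both directions, since its supremum or infimum $s$ would satisfy $s+e=s$. So $m(a)=\max\{n\in\Z\mid ne\leq a\}$ is well defined and nondecreasing, and $m(a+b)-m(a)-m(b)\in\{0,1\}$. Hence $U(a)=\lim_n 2^{-n}m(2^na)$ exists, $U$ is nondecreasing, and $U(e)=1$.

If $a+b\leq b+a$, exchanging neighboring terms gives $ka+kb\leq k(a+b)\leq kb+ka$ for all $k\geq1$. Otherwise it gives the reverse inequalities. In both cases $m(k(a+b))-m(ka)-m(kb)\in\{0,1\}$, so $U$ is additive. Any $a>0$ has a multiple above $e$, so $U(a)>0$ and $U$ is strictly increasing. The subgroup $U(G)$ of $\R$ has no least positive element and is therefore dense. If it missed a real number $r$, the nonempty open sets $\{U<r\}$ and $\{U>r\}$ would partition $G$. Thus $U$ is onto. The last claim holds because increasing additive maps $\R\to\R$ are linear.
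\end{proof}

\proofof{Proposition \ref{prop:DU}}

\begin{proof}
Suppose the representation holds. The series converges uniformly on $K^{\infty}$ for compact $K$, which gives (DC). The identity $U(x,d)=u(x)+\beta U(d)$ gives (TS) and (KS). We now assume the axioms.

\step{Step 1: a reference outcome.} Let $o\in X$. If $\bar o\succsim(x,\bar o)$ for every $x$, then $\bar o$ is a best element of $\D$. Indeed, for $d\in\D$, (KS) gives $\bar o\succsim(d_0,\bar o)\succsim(d_0,d_1,\bar o)\succsim\cdots$, and (DC) gives $\bar o\succsim d$. Symmetrically, if $(x,\bar o)\succsim\bar o$ for every $x$, then $\bar o$ is a worst element.

If all constant streams were indifferent, (KS) would give $(x,\bar o)\sim(x,\bar x)=\bar x\sim\bar o$ for every $x$. Then $\bar o$ would be both best and worst, contrary to non-triviality. So $\bar y\succ\bar z$ for some $y,z$. The sets $\{x\mid\bar x\succsim\bar y\}$ and $\{x\mid\bar z\succsim\bar x\}$ are closed, nonempty and disjoint, so they do not cover $X$. Fix $o$ outside both. As $\bar o$ is neither best nor worst, there are $x^+,x^-\in X$ with
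\begin{equation}\label{eq:interior}
(x^+,\bar o)\succ\bar o\succ(x^-,\bar o).
\end{equation}

\step{Step 2: negative dates.} For the rest of this proof, a \textit{stream} is a family $d=(d_t)_{t\in\Z}$ with values in a compact subset of $X$ and with $d_t=o$ for all sufficiently negative $t$. It \textit{starts after} $t$ if $d_s=o$ for all $s\leq t$. We identify $\D$ with the streams that start after $-1$. The \textit{delay} $(Sd)_t=d_{t-1}$ is a bijection of the set of streams, and $Sd=(o,d)$ on $\D$.

Declare $d\succsim e$ if $S^nd\succsim S^ne$, where $n$ is large enough for both delayed streams to lie in $\D$. By (KS) the choice of $n$ does not matter. This extends $\succsim$ to a complete and transitive relation that is invariant under $S$. Let $G$ be the totally ordered set of indifference classes $[d]$, with its order topology, and let $0=[\bar o]$. Then $S$ acts on $G$ as an increasing bijection fixing $0$.

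Write $\pay{x}{t}$ for the stream that pays $x$ at $t$ and $o$ at all other dates. If $d$ starts after $t$, write $\pay{x}{t}d$ for $d$ with $x$ put at date $t$. Shifting date $t$ to date $0$, we can read (KS) and (TS) as follows:
\begin{align}
d\succsim e\ &\Leftrightarrow\ \pay{x}{t}d\succsim\pay{x}{t}e,\label{eq:KS}\\
\pay{x}{t}\pay{y}{t+1}\succsim\pay{x'}{t}\pay{y'}{t+1}\ &\Leftrightarrow\ \pay{x}{t}\pay{y}{t+1}d\succsim\pay{x'}{t}\pay{y'}{t+1}d.\label{eq:TS}
\end{align}
Here $d$ and $e$ start after $t$ in (\ref{eq:KS}), and $d$ starts after $t+1$ in (\ref{eq:TS}).

Similarly, (DC) says that $d\mapsto[d]$ is continuous, for the product topology, on the streams that start after a given date and take values in a given compact set. To see this, delay these streams and any fixed comparison stream into $\D$. In particular, $x\mapsto[\pay{x}{t}d]$ is continuous on $X$, and $S^na\to0$ as $n\to\infty$ for every $a\in G$.

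\step{Step 3: single payments.} The set $J=\{[\pay{x}{0}]\mid x\in X\}$ is connected, hence an interval of $G$. By (\ref{eq:interior}) it is a neighborhood of $0$. So $S^na\in J$ for all large $n$, which means that
\begin{equation}\label{eq:single}
\text{for each $a\in G$ and each sufficiently negative $t$, some $x$ satisfies $a=[\pay{x}{t}]$.}
\end{equation}
Thus $G$ is the union of the connected sets $S^{-n}J$, which all contain $0$, and $G$ is connected.

If $a>0$, then $0<Sa<a$, since $Sa\geq a$ would give $S^na\geq a$ for all $n$. Likewise $a<Sa<0$ if $a<0$. Hence $SJ\subseteq J$, so every payment $\pay{x}{s}$ is indifferent to some earlier payment $\pay{x'}{s-1}$. It follows that, whenever $d$ starts after both $s$ and $t$,
\begin{equation}\label{eq:first}
\pay{x}{s}\succsim\pay{y}{t}\ \Leftrightarrow\ \pay{x}{s}d\succsim\pay{y}{t}d.
\end{equation}
Indeed, for $|s-t|=1$ this is a case of (\ref{eq:TS}). By that case, replacing $\pay{x}{s}$ with an indifferent $\pay{x'}{s-1}$ does not change the class of $\pay{x}{s}d$, and the same is true for $\pay{y}{t}$. Finitely many such replacements reduce any $s,t$ to $|s-t|=1$.

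\step{Step 4: the group.} For $a,b\in G$ define
$$
a+b=[\pay{x}{t}d],\qquad\text{where } a=[\pay{x}{t}],\ b=[d]\text{ and $d$ starts after $t$}.
$$
Such representatives exist by (\ref{eq:single}). For fixed $d$, the result depends only on $a$ and is strictly increasing in it, by (\ref{eq:first}). For fixed $\pay{x}{t}$, it depends only on $b$ and is strictly increasing in it, by (\ref{eq:KS}). By (\ref{eq:single}), one representative of $a$ can be placed ahead of any two given streams. So the sum is well defined and strictly increasing in each argument. Clearly $a+0=a=0+a$ and $S(a+b)=Sa+Sb$.

For associativity, let $a,b\in G$ and $c=[d]$. Take $t$ so negative that $d$ starts after $t+1$ and that $a=[\pay{x}{t}]$, $b=[\pay{y}{t+1}]$ and $a+b=[\pay{z}{t}]$ for some $x,y,z$. Then $\pay{x}{t}\pay{y}{t+1}\sim\pay{z}{t}$, and (\ref{eq:TS}) gives
$$
a+(b+c)=[\pay{x}{t}\pay{y}{t+1}d]=[\pay{z}{t}d]=(a+b)+c.
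$$

For inverses, let $b=[d]$. By (\ref{eq:interior}) and continuity, $\pay{x^+}{0}S^nd\succ\bar o\succ\pay{x^-}{0}S^nd$ for large $n$. Since $X$ is connected, $\pay{x}{0}S^nd\sim\bar o$ for some $x$. Applying $S^{-n}$ gives $[\pay{x}{-n}]+b=0$. Every element has a left inverse, so $G$ is a group.

\step{Step 5: the formula.} Let $U:G\to\R$ be given by Lemma \ref{lem:holder}. As an order isomorphism it is continuous. Since $U\circ S$ is a strictly increasing homomorphism, $U\circ S=\beta U$ for some $\beta>0$. Moreover $\beta<1$, because $Sa<a$ for $a>0$. Write $U(d)$ for $U([d])$, and define the continuous function $u(x)=U(\pay{x}{0})$. Then $U(\pay{x}{t})=\beta^tu(x)$. For $d\in\D$, continuity and additivity give
$$
U(d)=\lim_n U(\pay{d_0}{0}\pay{d_1}{1}\cdots\pay{d_n}{n})=\sum_{t=0}^{\infty}\beta^tu(d_t).
$$

For uniqueness, let $(u',\beta')$ be another representation, and subtract a constant so that $u'(o)=0$. The function $U'(d)=\sum_{t\in\Z}(\beta')^tu'(d_t)$ satisfies $U'\circ S=\beta'U'$, so it represents the extended relation. It also satisfies $U'(\pay{x}{t}d)=U'(\pay{x}{t})+U'(d)$. By Lemma \ref{lem:holder}, $U'=\lambda U$ with $\lambda>0$. Hence $u'=\lambda u$ and $\beta'=\beta$.
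\end{proof}

\proofof{Theorem \ref{th:CEU}}

\begin{proof}
Given $u$ and $\beta$, write $U\circ h=\sum_t\beta^tu(h_t)$. This function belongs to $B$ because acts are bounded and finite.

Suppose the representation holds. Then $V=U$ on $\D$, so (C) and (TS) follow as in Proposition \ref{prop:DU}, and (M) follows from monotonicity of the integral. For (CS), put $\kappa=\sum_{i<t}\beta^iu(h_i)$ and $\varphi=\sum_{i\geq t}\beta^iu(f_i)$. The function $u(h_t)$ is comonotonic with each term of $\varphi$, hence with $\varphi$. So the two acts in (\ref{eq:stat}) that involve $f$ have the values
\begin{equation}\label{eq:nec}
\int\kappa\,dv+\int\varphi\,dv\qquad\text{and}\qquad\int\kappa\,dv+\beta^t\int u(h_t)\,dv+\beta\int\varphi\,dv.
\end{equation}
The same computation applies to $g$, and (\ref{eq:stat}) follows.

Now assume the axioms. Constants are comonotonic with everything, so (CS) at $t=0$ gives $f\succsim g\Leftrightarrow(x,f)\succsim(x,g)$. By (M), the restriction of $\succsim$ to $\D$ is non-trivial. Proposition \ref{prop:DU} therefore provides $u$, $\beta$ and $U$. The set $u(X)$ is a nondegenerate interval. Subtract a constant from $u$ so that $0$ is interior to it, fix $o$ with $u(o)=0$, and write $Sh=(o,h)$. For a finite-valued, $\F_t$-measurable $\xi:\Omega\to X$, let $\pay{\xi}{t}$ be the act that pays $\xi$ at $t$ and $o$ at all other dates. Juxtaposition has the same meaning as before.

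\step{Step 1: certainty equivalents.} Let $h\in\hh$. The sets $\{x\mid\bar x\succsim h\}$ and $\{x\mid h\succsim\bar x\}$ cover $X$ and are closed by (C). By (M) they contain, respectively, a maximizer and a minimizer of $u$ on a compact set containing the values of $h$. Since $X$ is connected, they meet. So $h\sim d$ for some $d\in\D$, and $V(h):=U(d)$ represents $\succsim$. Since $Sh\sim Sd$, we have $V(Sh)=\beta V(h)$.

Any $\varphi\in B$ is $\F_t$-measurable for some $t$. For all large $n$, the values of $\beta^{n-t}\varphi$ lie in $u(X)$. Choosing one outcome for each value gives $\xi$ with $U\circ\pay{\xi}{t}=\beta^n\varphi$. We may thus define
$$
I(\varphi)=\beta^{-n}V(h),\qquad\text{where $n\in\N$, $h\in\hh$ and }U\circ h=\beta^n\varphi.
$$
Suppose $U\circ f=\beta^m\varphi$ and $U\circ g=\beta^n\psi$ with $\varphi\geq\psi$. Then $S^nf\succsim S^mg$ by (M), that is, $\beta^{-m}V(f)\geq\beta^{-n}V(g)$. This shows that $I$ is well defined and monotone. Moreover $I(U\circ h)=V(h)$, and $I(c)=c$ for constants $c$.

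\step{Step 2: comonotonic additivity.} Let $\varphi,\psi\in B$ be comonotonic, and take $t$ such that both are $\F_t$-measurable. For large $n$, choose as above $\xi$, $\eta$ and an outcome $x$ with
$$
\beta^tu(\xi)=\beta^n\varphi,\qquad\beta^tu(\eta)=\beta^{n-1}\psi,\qquad\beta^tu(x)=\beta^{n-1}I(\psi).
$$
The acts $\pay{\eta}{t}$ and $\pay{x}{t}$ both have value $\beta^{n-1}I(\psi)$, so they are indifferent. Since $\xi$ is comonotonic with $\eta$ and with constants, (CS) gives $\pay{\xi}{t}\pay{\eta}{t+1}\sim\pay{\xi}{t}\pay{x}{t+1}$. The random utilities of these two acts are $\beta^n(\varphi+\psi)$ and $\beta^n(\varphi+I(\psi))$. Therefore
\begin{equation}\label{eq:key}
I(\varphi+\psi)=I(\varphi+I(\psi)).
\end{equation}
Applying (\ref{eq:key}) once more, to the comonotonic pair $(I(\psi),\varphi)$, we get
$$
I(\varphi+\psi)=I\big(I(\psi)+I(\varphi)\big)=I(\varphi)+I(\psi).
$$

\step{Step 3: the integral.} By Step 1, $v(A)=I(1_A)$ is a capacity. Let $\varphi\in B$ be nonnegative and let $k\geq1$ be an integer. We have $\lfloor k\varphi\rfloor=\sum_{j\geq1}1_{\{\varphi\geq j/k\}}$, a finite sum. Nondecreasing functions of $\varphi$ are pairwise comonotonic, so Step 2 gives $I(k\varphi)=kI(\varphi)$ and $I(\lfloor k\varphi\rfloor)=\sum_{j\geq1}v(\varphi\geq j/k)$. From $\lfloor k\varphi\rfloor\leq k\varphi\leq\lfloor k\varphi\rfloor+1$ we obtain
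$$
0\leq I(\varphi)-\frac1k\sum_{j\geq1}v(\varphi\geq j/k)\leq\frac1k.
$$
Letting $k\to\infty$ gives $I(\varphi)=\int_0^{\infty}v(\varphi\geq r)\,dr=\int\varphi\,dv$. Both $I$ and the integral commute with the addition of constants, so they agree on all of $B$. Hence $V(h)=I(U\circ h)$ is given by (\ref{eq:CEU}).

For uniqueness, consider another representation $V'$, with capacity $v'$. By Proposition \ref{prop:DU} it has the same $\beta$ and, after a positive affine transformation, the same $u$. Then $V'=V$ on $\D$, and so on $\hh$, because every act is indifferent to a deterministic one. An act with $U\circ h=\beta^n1_A$ now shows that $v'(A)=v(A)$.
\end{proof}

\proofof{Theorem \ref{th:EU}}

\begin{proof}
Axiom (SS) implies (CS), so Theorem \ref{th:CEU} applies. Under (SS), Step 2 of its proof is valid for all $\varphi,\psi\in B$. So $I$ is additive and $v$ is a probability. Conversely, if $v$ is a probability, then (\ref{eq:nec}) holds for all $f$ and $h$, which gives (SS).
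\end{proof}

\proofof{Theorem \ref{th:convex}}

\begin{proof}
We keep the notation of the proof of Theorem \ref{th:CEU}. A capacity is convex if and only if its Choquet integral is superadditive on $B$ (Schmeidler \cite{Sch86}, Proposition 3). This fact is used only in the present proof.

Assume (PS), and repeat Step 2 with arbitrary $\varphi,\psi\in B$. Since $\xi$ is comonotonic with constants, we still get $\pay{\xi}{t}\pay{\eta}{t+1}\succsim\pay{\xi}{t}\pay{x}{t+1}$. Thus $I(\varphi+\psi)\geq I(\varphi+I(\psi))=I(\varphi)+I(\psi)$.

Assume (IH) instead. For large $t$ and small $\varepsilon>0$, choose $\F_t$-measurable $\xi,\eta$ with $u(\xi)=\varepsilon(\varphi-I(\varphi))$ and $\beta u(\eta)=\varepsilon(\psi-I(\psi))$. Both $\pay{\xi}{t}\pay{\xi}{t+1}$ and $\pay{\eta}{t}\pay{\eta}{t+1}$ have value $0$. Hence $V(\pay{\xi}{t}\pay{\eta}{t+1})\geq0$, which again reads $I(\varphi+\psi)\geq I(\varphi)+I(\psi)$.

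Conversely, let $I$ be superadditive. Under the hypotheses of (PS), the second expression in (\ref{eq:nec}) is a lower bound for the act involving $f$, and its analogue is exact for the act involving $g$. This gives (PS). The indifference in (IH) means that $I(u(g_t))=I(u(h_t))$. Then $I(u(g_t)+\beta u(h_t))\geq(1+\beta)I(u(h_t))$, which is the conclusion of (IH).
\end{proof}

\end{document}
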